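\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmannounce}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QL}{\mathsf{QL}}
\newcommand{\QD}{\mathsf{QD}}
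\newcommand{\Et}{\mathsf{\acute{E}t}_c}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Semi-linear endomorphisms on arbitrary schemes]{$K$-theory of Frobenius semi-linear endomorphisms on arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling proved that the $K$-theory of a smooth scheme over $\Fq$ does not change when one adjoins a Frobenius variable. We show that, unlike $\mathbf{A}^1$-invariance, this holds for all quasi-compact quasi-separated $\Fq$-schemes. In the same generality we express the $K$-theory of Frobenius semi-linear endomorphisms through that of the scheme and of its constructible sheaves. We also extend Quillen's skew field to all $\Fq$-algebras and compute its $K$-theory, without using Parshin's conjecture.
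\end{abstract}
\maketitle

Let $R$ be a commutative $\Fq$-algebra and let $R[F]$ be the ring of polynomials $\sum r_iF^i$, multiplied according to the rule $Fr=r^qF$. Braunling \cite{Br} showed that $K(R)\to K(R[F])$ is an equivalence for regular $F$-finite $R$, and proved the corresponding statement for schemes. His model was the equivalence $K(R)\simeq K(R[t])$ for regular rings. That equivalence fails already for the dual numbers, so one expects regularity to be needed for $R[F]$ too. It is not.

\begin{thmannounce}
For every quasi-compact quasi-separated $\Fq$-scheme $X$, extension of scalars is an equivalence of non-connective $K$-theory spectra
\[
K(X)\overset{\sim}{\longrightarrow}K(X[F]).
\]
In particular, $K_m(R)\cong K_m(R[F])$ for every commutative $\Fq$-algebra $R$ and all $m\in\Z$.
\end{thmannounce}

See Theorem \ref{thm_A}. Here $K(X[F])$ is the $K$-theory of perfect complexes of $\OO_X[F]$-modules. The statement in \cite{Br} is phrased with coherent modules, which makes no difference in the regular case. That version extends to all Noetherian schemes (Theorem \ref{thm_coh}).\medskip

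Now let $\End(X)$ be the category of perfect complexes $P$ on $X$ with a semi-linear endomorphism $F^*P\to P$, and let $\Et(X,\Fq)$ be the category of constructible \'etale sheaves of $\Fq$-vector spaces.

\begin{thmannounce}
For every quasi-compact quasi-separated $\Fq$-scheme $X$, the underlying complex and the complex of Frobenius fixed points give an equivalence
\[
K(\End(X))\overset{\sim}{\longrightarrow}K(X)\oplus K(\Et(X,\Fq)).
\]
The group $K_m(\Et(X,\Fq))$ is free for $m=0$, prime-to-$p$ torsion for odd $m>0$, and zero otherwise. If $X$ is Noetherian, then for $i\geq1$
\[
K_{2i-1}(\Et(X,\Fq))\cong\bigoplus_{x\in X}\bigoplus_{\rho}\Z/(q_\rho^i-1).
\]
Here $\rho$ runs over the irreducible $\Fq$-representations of the absolute Galois group of $\kappa(x)$, and $q_\rho$ is the number of endomorphisms of $\rho$.
\end{thmannounce}

See Theorems \ref{thm_Et} and \ref{thm_B}. For $X=\Spec R$, the left-hand side is in degrees $\geq0$ the $K$-theory of finitely generated projective modules with a semi-linear endomorphism, the type of category considered by Quillen \cite{Q1} and Grayson \cite{Gr}. For smooth $X$ we recover the computations of \cite{Br} for Cartier modules and constructible sheaves (Remark \ref{rmk_Cartier}).\medskip

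The first theorem asserts the vanishing of certain twisted Nil groups. Such groups were studied by Waldhausen \cite{Wa} and Grayson \cite{Gr}, and recently in great generality by Kirstein and Kremer \cite{KK}, whose vanishing theorems assume regularity or a bounded $t$-structure. The closest singular result we know is untwisted: Antieau, Mathew and Morrow \cite{AMM} proved that $K$-theory is $\mathbf{A}^1$-invariant on \emph{perfect} rings. We borrow their method of descending to valuation rings, which also appears in Kelly--Morrow \cite{KM} and rests on Bhatt--Scholze \cite{BS} and Tamme \cite{Ta}. What the twist adds is that every ring has the same Nil groups as its perfection. For $K_1$, a reduction from endomorphisms to automorphisms of this kind is due to Badzioch \cite{Bad}. The second theorem also uses the Riemann--Hilbert correspondence of B\"ockle--Pink \cite{BP} and Bhatt--Lurie \cite{BL}.\bigskip

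Further results:\medskip

Quillen computed the $K$-theory of the skew field of fractions $D$ of $\overline{\mathbf{F}}_q[F]$. In \cite{Br} the category of $D$-modules is generalized, using right modules, to a category $\QD(X)$. Its rational $K$-theory is determined there for smooth projective $X$, assuming Parshin's conjecture. We work with left modules instead. Then $D$ extends to an actual ring $D_R$ for every $R$, and to a category $\QL(X)$ for every $X$. We compute $K(\QL(X))$ in Theorem \ref{thm_D}. For a connected regular Noetherian scheme the outcome is, unconditionally:
\[
\begin{array}{c|l|l}
m & K_m(D)\otimes\Zp & K_m(\QL(X))\otimes\Zp\\\hline
0 & \Zp & \Zp\\
1 & \Zp\oplus\Zp & \Zp\oplus\big(K_0(\Et(X,\Fq))\otimes\Zp\big)\\
\geq2 & 0 & 0.
\end{array}
\]
For $\QD(X)$ itself we do not remove the conjecture. We show instead that the formula of \cite{Br} is equivalent to the part of Parshin's conjecture in weight $\dim X$ (Proposition \ref{prop_QD}).

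\section{Preparations}

\textit{Conventions:} We fix $q=p^e$. Schemes are quasi-compact quasi-separated $\Fq$-schemes, $R$ is a commutative $\Fq$-algebra, and $F$ also denotes the $q$-th power Frobenius morphism. Modules are left modules unless we say otherwise. We write $\D(X)$ for the quasi-coherent derived $\infty$-category, and functors between such categories are derived. For a stable $\infty$-category, $K$ is non-connective $K$-theory; for an exact category it is Quillen's. By the \emph{theorem of the heart}, a stable $\infty$-category with a bounded $t$-structure has the same $K$-groups as its heart in degrees $\geq0$ \cite{Bar}, and has no negative $K$-groups if the heart is Noetherian \cite{AGH}.

\subsection{Strategy}

We want to show that the cofiber $N(X)$ of $K(X)\to K(X[F])$ vanishes. There are three steps.
\begin{enumerate}
\item Frobenius acts as the identity on the homotopy groups of $N(R)$. Hence $N$ does not distinguish a scheme from its perfection.
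\item On perfect schemes $N$ satisfies descent for abstract blow-ups. By (1), it then does so on all schemes.
\item This reduces the problem to perfect valuation rings, which are regular and coherent.
\end{enumerate}
The same steps show that nilpotent semi-linear endomorphisms contribute nothing beyond $K(X)$. The quotient of $\End(X)$ by these is then identified by the Riemann--Hilbert correspondence.

\subsection{Frobenius modules}

Let $\D(X[F])$ be the $\infty$-category of pairs $(M,\varphi)$ with $M\in\D(X)$ and $\varphi\colon F^*M\to M$, or equivalently $M\to F_*M$. It is a lax equalizer; see \cite[Prop.~II.1.5]{NS} and \cite[\S3.1]{KK} for the following formal properties. It is stable and presentable, the forgetful functor $u$ to $\D(X)$ is conservative and preserves colimits, and the mapping spectra are
\begin{equation}\label{eq_map}
\map((M,\varphi),(M',\varphi'))=\fib\big(\map(M,M')\to\map(F^*M,M')\big),
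\end{equation}
where the arrow is $f\mapsto\varphi'\circ F^*f-f\circ\varphi$. The functor $u$ has the left adjoint $T(M)=\bigoplus_{n\geq0}F^{n*}M$. By \eqref{eq_map} and the Yoneda lemma there is a cofiber sequence of functors
\begin{equation}\label{eq_Koszul}
TF^*u\longrightarrow Tu\longrightarrow\mathrm{id}.
\end{equation}
The objects $T(P)$ with $P\in\Perf(X)$ are compact generators. We write $\Perf(X[F])$ for the compact objects and $K(X[F])$ for their $K$-theory. If $X=\Spec R$, then $\D(X[F])=\D(R[F])$ and $T=R[F]\otimes_R-$.

Let $\End(X)$ consist of the pairs with $M$ perfect. These are compact by \eqref{eq_Koszul}. Put $z(P):=(P,0)$, and let $\Nil(X)\subseteq\End(X)$ be the thick subcategory generated by the $z(P)$ with $P$ perfect.

By \eqref{eq_map}, a pair is right orthogonal to $\Nil(X)$ exactly if $M\to F_*M$ is an isomorphism. We call such pairs \emph{invertible}. They form a localization $\D(X[F^{\pm1}])$ of $\D(X[F])$, with localization functor $M\mapsto M^\sharp=\colim_nF^n_*M$. By the Thomason--Neeman theorem \cite{Ne}, its compact objects are the idempotent completion of $\Perf(X[F])/\Nil(X)$. Denoting their $K$-theory by $K(X[F^{\pm1}])$, we get a fiber sequence
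\begin{equation}\label{eq_loc}
K(\Nil(X))\longrightarrow K(X[F])\longrightarrow K(X[F^{\pm1}]).
\end{equation}
For $X=\Spec R$, we are inverting $F$ in $R[F]$. This is a left Ore localization, and the resulting ring is $R_\perf[F^{\pm1}]$.

All of this is functorial for pullback, since Frobenius commutes with every morphism of $\Fq$-schemes. The two presheaves of spectra we shall study are
\[
N(X):=\cofib\big(K(X)\overset{T}{\to}K(X[F])\big),\qquad
N'(X):=\cofib\big(K(X)\overset{z}{\to}K(\Nil(X))\big).
\]
On affine schemes both commute with filtered colimits of rings; for $N'$ use \eqref{eq_loc}.

\section{The Frobenius skew ring over a ring}

\subsection{Passage to the perfection}

\begin{lemma}\label{lem_perf}
The maps $N(R)\to N(R_\perf)$ and $N'(R)\to N'(R_\perf)$ are equivalences.
\end{lemma}

\begin{proof}
Put $A:=R[F]$ and let $\varepsilon\colon A\to R$ be the ring map with $\varepsilon(F)=0$. The Frobenius of $R$ induces the endomorphism $\sigma(\sum r_iF^i)=\sum r_i^qF^i$ of $A$, and $Fa=\sigma(a)F$ for all $a\in A$. Write $A_\sigma$ for $A$ with its right action twisted by $\sigma$. Then
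\[
0\longrightarrow A_\sigma\overset{b\mapsto bF}{\longrightarrow}A\overset{\varepsilon}{\longrightarrow}R\longrightarrow0
\]
is an exact sequence of $A$-bimodules. It yields a cofiber sequence of functors $\sigma^*\to\mathrm{id}\to z\varepsilon^*$ on $\Perf(A)$, where $\sigma^*$ and $\varepsilon^*$ denote extension of scalars. All three functors preserve $\Nil(R)$, as $\sigma^*z=zF^*$. By additivity,
\[
1-\sigma^*=z\circ\varepsilon^*
\]
on $K_m(A)$ and on $K_m(\Nil(R))$. Moreover $z=T\circ(1-F^*)$ as maps $K_m(R)\to K_m(A)$, by \eqref{eq_Koszul}.

The maps $T$ and $z$ defining $N$ and $N'$ are split by $\varepsilon^*$ and $u$. So $\pi_mN(R)$ and $\pi_mN'(R)$ are their cokernels, and by the above $\sigma^*$ is the identity on both. As $R_\perf$ is the colimit of $R$ along Frobenius, the claim follows.
\end{proof}

\subsection{Valuation rings}

A coherent ring is called \emph{regular} if its finitely presented modules have finite projective dimension.

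\begin{lemma}\label{lem_val}
If $V$ is a perfect valuation ring over $\Fq$, then $N(V)=N'(V)=0$.
\end{lemma}

\begin{proof}
Let $S:=V[t_1^{\pm1},\ldots,t_n^{\pm1}]$. This is a regular coherent ring \cite[Cor.~2.3]{AMM}. Let $\alpha$ be the automorphism of $S$ which is Frobenius on $V$ and fixes the $t_i$. Then $V[F][t_1^{\pm1},\ldots,t_n^{\pm1}]$ is the twisted polynomial ring $S_\alpha[F]$. Let $\Nil(S,\alpha)\subseteq\Perf(S_\alpha[F])$ be the thick subcategory generated by $S$ with $F$ acting as zero.

By Bass' fundamental theorem, $K_m$ of an $\Fq$-linear stable $\infty$-category is a natural retract of $K_{m+1}$ of its base change to $\Fq[t^{\pm1}]$. It therefore suffices to show, for all $n$ and all $m\geq1$, that
\[
K_m(S)\to K_m(S_\alpha[F])\qquad\text{and}\qquad K_m(S)\to K_m(\Nil(S,\alpha))
\]
are isomorphisms. For the first map, this is Waldhausen's theorem on twisted polynomial extensions of regular coherent rings \cite[Theorems 3 and 4]{Wa}.

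For the second, let $\mathcal{A}$ be the abelian category of $S_\alpha[F]$-modules which are finitely presented over $S$ and killed by a power of $F$. Since $\alpha$ is bijective and $S$ is coherent, each $M\in\mathcal{A}$ is filtered by the subobjects $F^iM$. The graded pieces are perfect over $S$ and killed by $F$. Hence $\Nil(S,\alpha)$ consists of the bounded complexes with cohomology in $\mathcal{A}$. By the theorem of the heart and d\'evissage, its $K_m$ is that of finitely presented $S$-modules. This is $K_m(S)$ by resolution.
\end{proof}

\subsection{Right coherence}

The next statement is only used in \S\ref{sect_coh}. For $F$-finite rings it is proved in \cite[\S2.2]{Br}. Our argument is the usual linearization method for tensor algebras, cf.\ \cite{Wa}.

\begin{proposition}\label{prop_coherent}
If $R$ is Noetherian, then $A=R[F]$ is right coherent.
\end{proposition}

\begin{proof}
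We have to show that every map of finite free right $A$-modules has a finitely generated kernel. The kernel is unchanged by stabilization and elementary transformations, and these turn an entry $x+yF$ into the block $\left(\begin{smallmatrix}x&y\\-F&1\end{smallmatrix}\right)$. So we may assume that all entries have degree $\leq1$.

More generally, let $M_0,M_1$ be finitely generated $R$-modules, and let $g\colon M_1\otimes_RA\to M_0\otimes_RA$ be induced by right $R$-linear maps
\[
a\colon M_1\to M_0,\qquad b\colon M_1\to M_0\otimes_RRF.
\]
We show that $\ker g$ is finitely generated, by Noetherian induction on the quotients of $M_1$. Each $RF^n$ is free as a left $R$-module. So if $b$ is injective, a look at the terms of top degree shows that $g$ is injective. Otherwise put $L:=\ker b\neq0$. Then $g$ maps $L\otimes_RA$ onto $a(L)\otimes_RA$, and it induces a map $g'$ of the same type for the modules $M_1/L$ and $M_0/a(L)$. The snake lemma gives an exact sequence
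\[
0\to\ker(a|_L)\otimes_RA\to\ker g\to\ker g'\to0
\]
whose outer terms are finitely generated.
\end{proof}

\section{The Frobenius skew ring over a scheme}

\subsection{Descent}

An \emph{abstract blow-up square} is a cartesian square
\begin{equation}\label{eq_square}
\begin{array}{ccc}
Y'&\overset{i}{\longrightarrow}&Y\\
\downarrow&&\downarrow\\
X'&\longrightarrow&X
\end{array}
\end{equation}
with $X'\to X$ a closed immersion and $Y\to X$ proper and an isomorphism away from $X'$. It is a \emph{Nisnevich square} if instead $X'\to X$ is an open immersion and $Y\to X$ is \'etale and an isomorphism over the reduced complement of $X'$.

\begin{proposition}\label{prop_descent}
Suppose \eqref{eq_square} is a Nisnevich square, or the perfection of an abstract blow-up square of finite type $\Fq$-schemes. Then $K(-)$, $K(-[F])$, $K(-[F^{\pm1}])$, $N$ and $N'$ send it to cartesian squares.
\end{proposition}

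\begin{proof}
We use Tamme's theorem \cite[Theorem 18]{Ta}. It applies to a pullback square of compactly generated stable $\infty$-categories, with functors preserving colimits and compact objects, in which one of the functors to the last corner has a fully faithful right adjoint. It says that the $K$-theories of the compact objects then form a cartesian square.

\textit{(Step 1)} We have $\D(X)\simeq\D(X')\times_{\D(Y')}\D(Y)$, and $i_*$ is fully faithful. For Nisnevich squares this is standard. In the perfect case the first claim is \cite[Cor.~11.28]{BS}; see also \cite[\S4]{AMM}. The second holds because $\OO_{Y'}\otimes^{L}_{\OO_Y}\OO_{Y'}=\OO_{Y'}$, by the vanishing of higher Tor groups for perfect rings \cite[Lemma 3.16]{BS}.

\textit{(Step 2)} Lax equalizers commute with limits, so $\D(-[F])$ also yields a pullback square. The right adjoint of $i^*$ on pairs is given by $i_*$ on underlying complexes, using $i_*F_*=F_*i_*$. Its counit is an isomorphism, as $u$ is conservative.

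\textit{(Step 3)} Every morphism $f$ in the square is \'etale or is a morphism of perfect schemes. In both cases $f^*F_*\simeq F_*f^*$. Thus $f^*$ preserves invertible pairs, and a pair on $X$ is invertible if and only if its pullbacks to $X'$ and $Y$ are. Also $i_*$ preserves invertible pairs. So the conclusions of Step 2 hold for $\D(-[F^{\pm1}])$.

Tamme's theorem now handles the first three presheaves. The other two follow from their definition and \eqref{eq_loc}.
\end{proof}

\begin{lemma}\label{lem_criterion}
Let $E$ be a presheaf of spectra on $\Fq$-schemes with $E(\emptyset)=0$. Assume that
\begin{enumerate}
\item $E$ sends Nisnevich squares, and abstract blow-up squares of finite type $\Fq$-schemes, to cartesian squares;
\item on affine schemes, $E$ commutes with filtered colimits of rings;
\item $E$ vanishes on henselian valuation rings.
\end{enumerate}
Then $E=0$.
\end{lemma}

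\begin{proof}
By (1), $E$ is a cdh sheaf on finite type $\Fq$-schemes. The cdh $\infty$-topos of such a scheme is hypercomplete (Voevodsky; see \cite[Theorem B]{EHIK}), and henselian valuation rings give a conservative family of points \cite[Theorems 2.3 and 2.6]{GK}. The stalks of $E$ are zero by (2) and (3). So $E$ vanishes on finite type schemes, then on affine schemes by (2), and then on all schemes by Zariski descent.
\end{proof}

\subsection{Invariance under adjoining Frobenius}

\begin{theorem}\label{thm_A}
For every quasi-compact quasi-separated $\Fq$-scheme $X$, the maps
\[
T\colon K(X)\longrightarrow K(X[F])\qquad\text{and}\qquad z\colon K(X)\longrightarrow K(\Nil(X))
\]
are equivalences.
\end{theorem}

\begin{proof}
Let $E$ be $N$ or $N'$. It has Nisnevich descent by Proposition \ref{prop_descent}. The map $E(X)\to E(X_\perf)$ is an equivalence for affine $X$ by Lemma \ref{lem_perf}, hence for all $X$ by Zariski descent. So the value of $E$ on an abstract blow-up square of finite type schemes is its value on the perfection of that square, which is cartesian by Proposition \ref{prop_descent}. If $V$ is a valuation ring, so is $V_\perf$, and $E(V)\simeq E(V_\perf)=0$ by Lemma \ref{lem_val}. Now apply Lemma \ref{lem_criterion}.
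\end{proof}

The $\Fq$-linear endomorphisms of the group scheme $\mathbf{G}_{a,R}^n$ are the $n\times n$ matrices over $R[F]$. So in degrees $0$ and $1$ the theorem reads as follows.

\begin{corollary}
Let $R$ be any commutative $\Fq$-algebra. Every finitely generated projective $R[F]$-module is stably extended from $R$. Every $\Fq$-linear automorphism of $\mathbf{G}_{a,R}^n$ is, after adding variables on which it acts trivially, a product of an $R$-linear automorphism and shears $x_i\mapsto x_i+rx_j^{q^k}$ with $i\neq j$.
\end{corollary}

\begin{example}
Let $R=\Fq[\epsilon]/(\epsilon^2)$. The unit $1+\epsilon t$ gives a class in $K_1(R[t])$ which does not come from $R$. Its counterpart $1+\epsilon F$ has the same class in $K_1(R[F])$ as $1+F\epsilon$, and $F\epsilon=\epsilon^qF=0$.
\end{example}

\subsection{Variation: coherent sheaves}\label{sect_coh}

As in \cite{Br}, let $\Coh_{\OO_X[F]}(X)$ be the category of quasi-coherent, locally finitely presented \emph{right} $\OO_X[F]$-modules. The following theorem is \cite[Theorem 3.15]{Br} for separated regular $F$-finite $X$. The induction we use is the second argument given there, which in substance already allows singularities. The additional input is Proposition \ref{prop_coherent}.

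\begin{theorem}\label{thm_coh}
For every Noetherian $\Fq$-scheme $X$, the category $\Coh_{\OO_X[F]}(X)$ is abelian, and $-\otimes_{\OO_X}\OO_X[F]$ induces an equivalence
\[
K(\Coh(X))\overset{\sim}{\longrightarrow}K(\Coh_{\OO_X[F]}(X)).
\]
\end{theorem}

\begin{proof}
The category is abelian by Proposition \ref{prop_coherent}. For a closed subscheme $Z$ with complement $U$ there is a fiber sequence
\[
K(\Coh_{\OO_Z[F]}(Z))\to K(\Coh_{\OO_X[F]}(X))\to K(\Coh_{\OO_U[F]}(U)).
\]
This is \cite[Lemma 3.7 and Prop.~3.10]{Br}, whose proofs use $F$-finiteness only through coherence and do not use separatedness. They rest on two facts: an object supported on $Z$ is killed by a power of the two-sided ideal $\mathcal{I}_Z\cdot\OO_X[F]$, and finitely presented modules extend from $U$ to $X$.

Our functor is exact and commutes with restriction and with pushforward along closed immersions. So Quillen's localization sequence maps to the one above. By Noetherian induction we may assume the theorem for all proper closed subschemes of $X$. Taking $Z=X_{\mathrm{red}}$, we may assume that $X$ is reduced. Fix a generic point $\eta$ and pass to the colimit over all reduced $Z$ not containing $\eta$. This leaves the case of the field $k=\kappa(\eta)$.

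The ring $k[F]$ has right global dimension $\leq1$ (Ma; see \cite[\S2.3]{Br}). So its finitely presented right modules have the $K$-theory of its projective right modules, and by duality that of its projective left modules. Theorem \ref{thm_A} concludes the proof.
\end{proof}

\section{Semi-linear endomorphisms}

\subsection{Riemann--Hilbert correspondence}

Regard $\OO_X$, with its Frobenius, as an object of $\End(X)$. For $M\in\D(X[F])$, the rule $U\mapsto\map(\OO_U,M|_U)$ defines a complex $\Sol(M)$ of \'etale $\Fq$-sheaves. By \eqref{eq_map} it is the fiber of $1-\varphi$ on the \'etale sheaf attached to $M$. On sections over a quasi-compact quasi-separated $U$, the functor $\Sol$ preserves colimits and kills each $z(P)$. Hence $\Sol(M)\simeq\Sol(M^\sharp)$.

Let $\Hol(X)\subseteq\D(X[F^{\pm1}])$ be the thick subcategory generated by the $P^\sharp$ with $P\in\End(X)$. Since $\End(X)/\Nil(X)$ is a full subcategory of $\Perf(X[F])/\Nil(X)$, its idempotent completion is $\Hol(X)$. Thus there is a fiber sequence
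\begin{equation}\label{eq_End}
K(\Nil(X))\longrightarrow K(\End(X))\longrightarrow K(\Hol(X)).
\end{equation}

\begin{theorem}[Bhatt--Lurie]\label{thm_BL}
If $q=p$ and $X$ is affine, then $\Sol$ is an equivalence from $\Hol(X)$ to the bounded constructible derived category $\D^b_c(X,\Fp)$.
\end{theorem}

Indeed, $\Hol(X)$ is their category of bounded holonomic complexes by \cite[Theorem 12.4.1]{BL}, and for that category the statement is in \cite[\S12.1]{BL}. See also \cite[Remark 4.22]{BBLSZ}. We need this for general $q$ and $X$.

\begin{lemma}\label{lem_q}
For $X=\Spec R$ and any $q=p^e$, the functor $\Sol\colon\Hol(X)\to\D^b_c(X,\Fq)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $B:=R_\perf[\tau^{\pm1}]$ with $\tau r=r^p\tau$, and let $A:=R_\perf[F^{\pm1}]\subseteq B$, where $F=\tau^e$. The ring $R_\perf\otimes_{\Fp}\Fq$ is a product of $e$ copies of $R_\perf$, permuted cyclically by $\tau$. So $B\otimes_{\Fp}\Fq$ is an $e\times e$ matrix ring over $A$, and $\D(A)$ is the category of $\Fq$-module objects in $\D(B)$. Under this identification the forgetful functor is induction $B\otimes_A-$, and the functor $-\otimes_{\Fp}\Fq$ is restriction.

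Both respect the categories $\Hol$. Restriction replaces a $p$-linear endomorphism by its $e$-th power. Induction replaces a perfect complex by the sum of its pullbacks along the first $e$ powers (starting with the zeroth) of the $p$-Frobenius. Every $A$-complex is a summand of the restriction of its induction. Hence $\Hol(X)$ for $q$ is the category of $\Fq$-module objects in $\Hol(X)$ for $p$. Likewise, $\D^b_c(X,\Fq)$ is the category of $\Fq$-module objects in $\D^b_c(X,\Fp)$. The two functors $\Sol$ correspond by adjunction, since the $A$-module $\OO$ is the restriction of the $B$-module $\OO$. Now use Theorem \ref{thm_BL}.
\end{proof}

To globalize we must realize extension by zero with \emph{perfect} complexes, on a scheme which may have few vector bundles. This is possible because $q>1$.

\begin{lemma}\label{lem_extend}
Let $j\colon U\to X$ be a quasi-compact open immersion and $P\in\End(U)$. There is $Q\in\End(X)$ such that $P$ is a direct summand of $Q|_U$ and $\Sol(Q)\simeq j_!\Sol(Q|_U)$.
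\end{lemma}

\begin{proof}
We construct $Q$ such that $\varphi_Q\otimes\kappa(x)=0$ for all $x\notin U$.

\textit{(Step 1)} Suppose that $X=\Spec R$, that $X\setminus U=V(f_1,\ldots,f_s)$, and that the complex underlying $P$ extends to a perfect complex $P'$ on $X$. Let $I_n$ be the derived pullback of the ideal $(x_1^n,\ldots,x_s^n)\subseteq\Fq[x_1,\ldots,x_s]$ along $x_i\mapsto f_i$. It is the Koszul complex of the $f_i^n$ with the term $\Lambda^0$ removed, so it has a basis $e_J$ indexed by the \emph{non-empty} subsets $J\subseteq\{1,\ldots,s\}$. It comes with a map $I_n\to\OO_X$, which identifies it with $\OO_U$ over $U$. We have $F^*I_n=I_{qn}$. For $n'\geq n$ there are transition maps
\[
I_{n'}\to I_n,\qquad e_J\mapsto\prod\nolimits_{i\in J}f_i^{\,n'-n}\,e_J,
\]
and $j_*\OO_U=\colim_nI_n^\vee$ is the \v{C}ech complex. By compactness, $\varphi_P$ extends to a map
\[
\psi\colon I_n\otimes F^*P'\longrightarrow P'
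\]
for some $n$. After composing with $I_{n+1}\to I_n$ and renaming $n$, we may assume that $\psi$ vanishes at all points outside $U$.

Over $\Fq[x_1,\ldots,x_s]$, the entries of $I_{qn}\to I_n$ lie in $(x_1^n,\ldots,x_s^n)$, because $(q-1)n\geq n$. So the composite $I_{qn}\to I_n\to I_n\otimes\OO/(x_1^n,\ldots,x_s^n)$ is zero, and the transition map lifts to $I_n\otimes I_n$. Pulling back to $X$, we obtain a map $\lambda\colon I_{qn}\to I_n\otimes I_n$ which is the identity over $U$. Put $Q:=I_n\otimes P'$, with structure map
\[
F^*Q=I_{qn}\otimes F^*P'\overset{\lambda\otimes1}{\longrightarrow}I_n\otimes I_n\otimes F^*P'\overset{1\otimes\psi}{\longrightarrow}I_n\otimes P'=Q.
\]
Then $Q|_U\simeq P$, and $\varphi_Q$ vanishes at all points outside $U$.

\textit{(Step 2)} In general, write $X=U\cup W_1\cup\dots\cup W_k$ with $W_i$ affine. Suppose $Q$ has been constructed on $U':=U\cup W_1\cup\dots\cup W_{i-1}$. Replace it by $Q\oplus Q[1]$. The class in $K_0$ is now zero, so the underlying complex extends from $U'\cap W_i$ to $W_i$ \cite[Prop.~5.2.2]{TT}. Step 1 extends the pair to $W_i$, and we glue to obtain $Q$ on $U'\cup W_i$.

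\textit{(Step 3)} It remains to see that $\Sol(Q)$ has zero stalk at $x\notin U$. Over the strict henselization $(\OO^{sh}_x,\mathfrak{m})$, represent $Q$ by a bounded complex of finite free modules with differentials zero modulo $\mathfrak{m}$, and $\varphi_Q$ by a chain map. This chain map is zero modulo $\mathfrak{m}$. So on each term $1-\varphi_Q$ has the form $v\mapsto v-Cv^{(q)}$, where $v^{(q)}$ is the coordinatewise $q$-th power and $C$ is a matrix over $\mathfrak{m}$. This is an \'etale self-map of affine space which is the identity on the closed fiber. By Hensel's lemma it is bijective on $\OO_x^{sh}$-points.
\end{proof}

\begin{proposition}\label{prop_RH}
For every $X$, the functor $\Sol\colon\Hol(X)\to\D^b_c(X,\Fq)$ is an equivalence.
\end{proposition}

\begin{proof}
Constructibility is local, and mapping spectra on both sides satisfy Zariski descent. So by Lemma \ref{lem_q} the functor is well defined and fully faithful. Its image is a thick subcategory, as $\Hol(X)$ is idempotent complete. Let $j\colon U\to X$ be an affine open. By Lemma \ref{lem_extend} the image contains $j_!\Sol(P)$ for all $P\in\End(U)$. By Lemma \ref{lem_q} it therefore contains $j_!\D^b_c(U,\Fq)$. These subcategories generate $\D^b_c(X,\Fq)$, by Mayer--Vietoris induction, first for separated quasi-compact opens and then for all.
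\end{proof}

\subsection{$K$-theory of constructible sheaves}

For $x\in X$, let $\mathrm{Irr}(x)$ be the set of isomorphism classes of irreducible continuous $\Fq$-representations of $\Gal_x:=\Gal(\kappa(x)^{\mathrm{sep}}/\kappa(x))$. The endomorphisms of $\rho\in\mathrm{Irr}(x)$ form a finite field $E_\rho$, by the theorems of Schur and Wedderburn. For smooth $X$, part (2) below is in \cite[Theorem 4.13]{Br}, where it is deduced from finiteness theorems for Cartier crystals.

\begin{theorem}\label{thm_Et}
For every $X$ we have $K(\Et(X,\Fq))\simeq K(\D^b_c(X,\Fq))$. Moreover:
\begin{enumerate}
\item If $X$ is Noetherian, there is a non-canonical equivalence
\[
\bigoplus_{x\in X}\ \bigoplus_{\rho\in\mathrm{Irr}(x)}K(E_\rho)\overset{\sim}{\longrightarrow}K(\Et(X,\Fq)).
\]
\item For every $X$, the group $K_m(\Et(X,\Fq))$ is free for $m=0$, prime-to-$p$ torsion for odd $m>0$, and zero for even $m>0$.
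\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ is Noetherian, so is the category $\Et(X,\Fq)$, and the first claim is the theorem of the heart. A general $X$ is a cofiltered limit of finite type $\Fq$-schemes with affine transition maps. Both categories turn such limits into colimits, so the claim persists.

\textit{(1)} Spread $\rho\in\mathrm{Irr}(x)$ out to a locally constant $E_\rho$-sheaf on a dense open subset of $\overline{\{x\}}$, and extend it by zero to a sheaf $\mathcal{S}_\rho$ on $X$. The exact functors $\mathcal{S}_\rho\otimes_{E_\rho}-$ define the map. We prove by Noetherian induction that, for $Z\subseteq X$ closed, the summands with $x\in Z$ map by an equivalence to $K(\Et(Z,\Fq))$.

Let $\eta$ be a generic point of $Z$. The closed subsets $Z'\subseteq Z$ missing $\eta$ form a filtered family with union $Z\setminus\{\eta\}$. The quotient of $\Et(Z,\Fq)$ by $\Et(Z',\Fq)$ is $\Et(Z\setminus Z',\Fq)$. In the colimit, Quillen's localization theorem gives a fiber sequence
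\[
\colim_{Z'}K(\Et(Z',\Fq))\to K(\Et(Z,\Fq))\to K(\Et(\Spec\kappa(\eta),\Fq)).
\]
By induction, the summands with $x\neq\eta$ give the first term. By d\'evissage, those with $x=\eta$ give the last.

\textit{(2)} Quillen \cite{Q2} showed that $K_{2i-1}(E)=\Z/((\#E)^i-1)$ and $K_{2i}(E)=0$ for a finite field $E$ and $i\geq1$. With (1) and a passage to the limit, this settles $m>0$.

For $m=0$, send a sheaf to the function which assigns to a pair $(x,g)$, with $g\in\Gal_x$, the characteristic polynomial of $g$ on the stalk at $x$. This function takes finitely many values in the free abelian group $\Fq(t)^\times/\Fq^\times$. The group of all such functions is free by N\"obeling's theorem \cite{No}. So it suffices to show that the resulting homomorphism on $K_0$ is injective.

A class in its kernel vanishes on each $\Spec\kappa(x)$, by Brauer--Nesbitt. By continuity it vanishes on a constructible locally closed subscheme containing $x$. The constructible topology is compact, so the class vanishes on each stratum of a finite constructible stratification. But a class is the sum of the extensions by zero of its restrictions to the strata.
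\end{proof}

\subsection{$K$-theory of semi-linear endomorphisms}

Let $\mathcal{E}(R)$ be the exact category of finitely generated projective $R$-modules with a $q$-linear endomorphism.

\begin{theorem}\label{thm_B}
For every quasi-compact quasi-separated $\Fq$-scheme $X$, the map
\[
(u,\Sol)\colon K(\End(X))\longrightarrow K(X)\oplus K(\Et(X,\Fq))
\]
is an equivalence. For every commutative $\Fq$-algebra $R$ and every $m\geq0$,
\[
K_m(\mathcal{E}(R))\cong K_m(R)\oplus K_m(\Et(\Spec R,\Fq)).
\]
\end{theorem}

\begin{proof}
\textit{(Step 1)} By Proposition \ref{prop_RH} and Theorem \ref{thm_Et}, $\Sol$ identifies the last term of \eqref{eq_End} with $K(\Et(X,\Fq))$. Since $uz=\mathrm{id}$, Theorem \ref{thm_A} shows that $u$ restricts to an equivalence $K(\Nil(X))\to K(X)$. This proves the first claim.

\textit{(Step 2)} For the second, it suffices by the Gillet--Waldhausen theorem to show that $\D^b(\mathcal{E}(R))\to\End(\Spec R)$ is an equivalence. Any perfect complex is represented by a bounded complex of finitely generated projectives, and $\varphi$ by a chain map. So the functor is essentially surjective.

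Since $\mathcal{E}(R)$ is closed under extensions in $R[F]$-modules, $\Ext^0$ and $\Ext^1$ agree on both sides. By \eqref{eq_map} we have $\Ext^i_{R[F]}(P,P')=0$ for $P,P'\in\mathcal{E}(R)$ and $i\geq2$. Hence $\Ext^1(P,-)$ sends admissible epimorphisms to surjections. This forces the Yoneda groups $\Ext^i_{\mathcal{E}(R)}$ to vanish for $i\geq2$ as well. So the functor is fully faithful.
\end{proof}

\begin{remark}\label{rmk_Cartier}
Suppose $X$ is smooth over $\Fq$. Duality with respect to $\omega_X$ commutes with $F_*$. It identifies $\End(X)^{op}$ with the category of bounded coherent complexes $M$ with a map $F_*M\to M$. The latter has a bounded $t$-structure whose heart is the category $\mathsf{CohCart}(X)$ of coherent Cartier modules. So in this case Theorem \ref{thm_B} gives $K_m(\mathsf{CohCart}(X))\cong K_m(X)\oplus K_m(\Et(X,\Fq))$, a split form of the long exact sequence of \cite{Br}.
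\end{remark}

\section{Quillen's skew field}

\subsection{Construction}

\begin{definition}
Let $\QL(X)$ be the idempotent completion of $\Perf(X[F])/\End(X)$.
\end{definition}

This is the left-handed counterpart of $\QD(X)=\Coh_{\OO_X[F]}(X)/\mathsf{CohCart}(X)$ from \cite{Br}. On affine schemes it comes from a ring. (For other localizations of tensor algebras related to twisted endomorphisms, see Betley \cite{Bet}.)

\begin{proposition}\label{prop_Ore}
For every $R$, the monic polynomials form a left denominator set $S$ in $A=R[F]$. The ring $D_R:=S^{-1}A$ satisfies $\Perf(D_R)\simeq\QL(\Spec R)$. If $R$ is a field, $D_R$ is the skew field of left fractions of $R[F]$.
\end{proposition}

\begin{proof}
Every element $v$ of every $P\in\mathcal{E}(R)$ is killed by a monic polynomial. Indeed, $P$ and $v$ are defined over a Noetherian subalgebra, over which the chain of submodules $\langle v,Fv,\ldots,F^nv\rangle$ becomes stationary.

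The set $S$ is multiplicative. Let $s\in S$. Right multiplication by $s$ is injective, which gives left reversibility, and $A/As$ is a free $R$-module of rank $\deg s$. Applying the first paragraph to the class of $a\in A$ in $A/As$, we find $s'\in S$ with $s'a\in As$. This is the left Ore condition.

Now $\D(D_R)$ is the subcategory of $\D(A)$ on which $S$ acts invertibly, that is, the right orthogonal of the compact objects $A/As$. These objects lie in $\End(\Spec R)$. Conversely, $\End(\Spec R)$ is generated by $\mathcal{E}(R)$ and hence is killed by $S^{-1}$. So $\End(\Spec R)$ consists precisely of the compact objects of the kernel of $\D(A)\to\D(D_R)$, and the Thomason--Neeman theorem gives the equivalence. Over a field, every non-zero polynomial is a unit times a monic one.
\end{proof}

For $R=\overline{\mathbf{F}}_q$ this is Quillen's $D$. Note that the left Ore condition holds over imperfect fields too. The perfectness required in \cite[Lemma 5.1]{Br} is needed only for the right Ore condition.

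\subsection{$K$-theory of $\QL(X)$}

Put $C(X):=\cofib(1-F^*\colon K(X)\to K(X))$. Up to a shift, and for homotopy $K$-theory, this spectrum is studied by Richarz and Scholbach \cite{RS}. Part (2) below reflects a known principle: in higher degrees the $K$-groups of perfect rings are uniquely $p$-divisible \cite{Hi,Kr}, and the failure of this in lower degrees comes from cdh cohomology \cite[\S4]{Bou}.

\begin{theorem}\label{thm_D}
Let $X$ be a quasi-compact quasi-separated $\Fq$-scheme.
\begin{enumerate}
\item There is an equivalence $K(\QL(X))\simeq C(X)\oplus\Sigma K(\Et(X,\Fq))$.
\item For all $m\in\Z$ we have $\pi_mC(X)\otimes\Zp\cong H^{-m}_\cdh(X,\Zp)\oplus H^{1-m}_\cdh(X,\Zp)$.
\item The group $K_m(\QL(X))$ is prime-to-$p$ torsion for all $m\geq2$. If $X$ is connected, regular and Noetherian, then
\[
K_m(\QL(X))\otimes\Zp\cong
\begin{cases}
\Zp&m=0,\\
\Zp\oplus\big(K_0(\Et(X,\Fq))\otimes\Zp\big)&m=1,\\
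0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(1)} The spectrum $K(\QL(X))$ is the cofiber of $K(\End(X))\to K(X[F])$. By \eqref{eq_Koszul} and additivity, this map is $T\circ(1-F^*)\circ u$. Under the equivalences of Theorems \ref{thm_A} and \ref{thm_B} it becomes
\[
(1-F^*,0)\colon K(X)\oplus K(\Et(X,\Fq))\longrightarrow K(X).
\]

\textit{(2)} Frobenius acts as the identity on the kernel and the cokernel of $1-F^*$ on $K_m(X)$. Hence it induces an automorphism of $C(X)$, and $C(X)\simeq C(X_\perf)$. By Proposition \ref{prop_descent}, $C$ is therefore a cdh sheaf on finite type schemes. It also turns cofiltered limits with affine transition maps into colimits.

We have $K(\Fq)_{(p)}=\Zp$, with $F^*=1$. So $C(\Fq)_{(p)}=\Zp\oplus\Sigma\Zp$. Sheafifying the pullback from $\Spec\Fq$, and extending to all schemes by continuity (cf.\ \cite[\S2.1]{EHIK}), we obtain a map
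\[
R\Gamma_\cdh(X,\Zp)\oplus\Sigma R\Gamma_\cdh(X,\Zp)\longrightarrow C(X)_{(p)}.
\]
By Lemma \ref{lem_criterion}, applied to the cofiber, it is enough to check that this is an equivalence for a henselian valuation ring $V$. There the source is $\Zp\oplus\Sigma\Zp$, and in the target we may replace $V$ by its perfection.

We have $K_0(V)=\Z$ and $K_m(V)=0$ for $m<0$ \cite[Prop.~2.4]{AMM}. For $m>0$ we use the results of Hiller \cite{Hi} and Kratzer \cite{Kr}. The group $K_m(V)$ is uniquely $p$-divisible, so $K_m(V)\otimes\Zp=K_m(V)\otimes\Q$. On this vector space $F^*$ is the Adams operation $\psi^q$, which is diagonalizable with eigenvalues among the $q^j$, $j\geq1$. So $1-F^*$ is invertible there, and only $K_0(V)$ contributes to $C(V)_{(p)}$.

\textit{(3)} The first claim follows from (1), (2) and Theorem \ref{thm_Et}. If $X$ is regular and Noetherian, then $K(X)$ and hence $C(X)$ are connective. By (2), $H^i_\cdh(X,\Zp)=0$ for $i>0$, and the formula follows.
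\end{proof}

\subsection{The r\^ole of Parshin's conjecture}

Right modules lead to $F_*$ in place of $F^*$. The eigenvalue $1$ then moves from weight $0$ to weight $\dim X$, which is why a conjecture enters in \cite{Br}. Write $K_m(X)^{(j)}\subseteq K_m(X)\otimes\Q$ for the Adams eigenspace of weight $j$.

\begin{proposition}\label{prop_QD}
Let $X/\Fq$ be smooth, projective and geometrically integral of dimension $d$. Then
\[
K_m(\QD(X))\otimes\Q\cong K_m(X)^{(d)}\oplus K_{m-1}(X)^{(d)}\oplus\big(K_{m-1}(\Et(X,\Fq))\otimes\Q\big).
\]
In particular, the formula of \cite[Theorem 5.8]{Br} holds for $X$ if and only if $K_m(X)^{(d)}=0$ for all $m\geq1$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.6]{Br}, $K(\QD(X))$ is the cofiber of
\[
(1-F_*)\circ u\colon K(\mathsf{CohCart}(X))\to K(X),
\]
where $u$ forgets the Cartier operator. By \cite[Prop.~4.7 and Theorem 4.13]{Br}, the map $K(X)\to K(\mathsf{CohCart}(X))$ given by the zero operator has cofiber $K(\Et(X,\Fq))$. This map is split by $u$. Hence
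\[
K(\QD(X))\simeq\cofib(1-F_*)\oplus\Sigma K(\Et(X,\Fq)).
\]
The group $K_m(X)\otimes\Q$ is a finite direct sum of the $K_m(X)^{(j)}$, compatibly with products, and $F^*=\psi^q$ acts as $q^j$ in weight $j$ \cite{So}. For $y$ of weight $j$, the projection formula gives $F_*y=q^{-j}\,y\cdot[F_*\OO_X]$. The class $[F_*\OO_X]$ is $q^d$ plus terms of positive weight. So $F_*$ is triangular, with diagonal entry $q^{d-j}$ in weight $j$. The kernel and the cokernel of $1-F_*$ are therefore both isomorphic to $K_m(X)^{(d)}$. This proves the formula.

The last summand vanishes for $m\neq1$, and $K_0(X)^{(d)}=\mathrm{CH}_0(X)\otimes\Q=\Q$, as recalled in the proof of \cite[Theorem 5.8]{Br}. The second claim follows.
\end{proof}

The vanishing of $K_m(X)^{(d)}=\mathrm{CH}_0(X,m)\otimes\Q$ for $m\geq1$ is Parshin's conjecture for higher zero-cycles, studied by Geisser \cite{Ge}. We do not prove it here.

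\end{document}
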